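\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\title{The Majority Problem\\ with Yes--No Queries of Size at Least Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ balls is red or blue, and we want to find a ball of the more frequent color or to show that the two colors are equally frequent.
We may choose $k$ balls and ask whether all of them have the same color.
Let $q_k(n)$ be the number of such queries needed in the worst case.
It is known that $n+O_k(1)$ queries suffice, but for $k\ge 4$ the best lower bound, due to Gerbner and Vizer, was $(3n+5)/4$.

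We close this gap by proving that $q_k(n)\ge n-8$ for every $k\ge 3$.
The bound holds even if queries of different sizes, each at least three, may be mixed.
The same proof shows that computing the majority of an odd number $n$ of bits takes at least $n-8$ queries when arbitrary conjunctions of literals can be queried.
\end{abstract}

\section{Introduction}

Consider $n$ balls, each colored red or blue in a way we do not know.
A ball is a \emph{majority ball} if more than $n/2$ balls have its color.
In the \emph{majority problem} a questioner has to name a majority ball or state that there is none.
A \emph{query} is a set $Q$ of balls, and an \emph{adversary} answers YES if $Q$ is monochromatic and NO otherwise.
Each query may depend on the earlier answers.
Let $q_k(n)$ denote the least number of queries that suffices in the worst case if every query has size $k$.
This setting is called the Yes--No model or the general model.

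Saks and Werman \cite{SW} proved that $q_2(n)=n-b(n)$, where $b(n)$ is the number of $1$'s among the binary digits of $n$.
Larger queries were introduced by De Marco, Kranakis and Wiener \cite{DKW}.
They showed that for $k\ge 3$ the problem is solvable exactly when $n\ge 2k-2$, obtained the bounds $n-3\le q_3(n)\le n+1$, and left the case of larger $k$ open.
For general $k$, De Marco and Kranakis \cite{DK} proved $\lceil n/k\rceil\le q_k(n)\le n-k+\binom{2k-1}{k}$, and a result of Borzyszkowski \cite{B} raised the lower bound to $\lfloor n/2\rfloor+k-2$.
The best bounds so far are due to Gerbner and Vizer \cite{GV}: for $k\ge 3$ and large $n$,
\begin{equation}\label{gv}
\frac{3n+5}{4}\le q_k(n)\le n-k+m(k).
\end{equation}
Here $m(k)$ is the least number of edges in a $k$-uniform hypergraph that is not $2$-colorable, and $m(k)=O(k^22^k)$ by a theorem of Erd\H{o}s \cite{E}.
Models with more informative answers were studied in \cite{B,DK,EH,GV}.

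We show that the upper bound in \eqref{gv} is tight up to an additive term that depends only on $k$.

\begin{theorem}\label{main}
If every query has size at least three, then the majority problem needs at least $n-7$ queries for even $n$, and at least $n-8$ queries for odd $n$.
In particular, $q_k(n)=n+O_k(1)$ for every fixed $k\ge 3$.
\end{theorem}

For $k=3$ this is slightly weaker than the bound of \cite{DKW}.
For every $k\ge 4$ it determines the asymptotics of $q_k(n)$, which to our knowledge was open.
We do not expect the constants $7$ and $8$ to be optimal.

The proof also applies to decision trees whose nodes query conjunctions of literals.
This model contains group tests for both colors.
For the majority function the rank bound of Dahiya and Mahajan \cite{DM} gives a lower bound of about $n/2$.
On the other hand, $n-1$ queries suffice for odd $n\ge 3$, as the last two bits can be handled with one query.

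\begin{theorem}\label{conj}
Let $n$ be odd. Every decision tree that computes the majority of $n$ bits by querying conjunctions of literals has depth at least $n-8$.
\end{theorem}

The notion of weight in the proof is adapted from Dam\'asdi et al.\ \cite{D+}, who showed that all but a constant number of queries are needed when only the edges of a tree can be asked.
Their adversary regards the components of the query graph as weighted balls and keeps the weights bounded.
He makes sure that the balanced components cannot simply be ignored, and he concedes a bounded number of queries at the end.
As in their paper, the case of odd $n$ is the harder one.

For larger queries the components of the query hypergraph are of little use, since the answer NO does not tell how two given balls are related.
We therefore record each such answer by a linear equation, an idea that Seymour \cite{S} used for coloring hypergraphs (see \cite{AL} for its connection with matchings).
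Parallel classes of hyperplanes in the solution space take over the role of the components.
We develop this in the next section, and describe the adversary in Section~\ref{sec:adv}.

\section{Positions and weights}\label{sec:pos}

We identify the balls with the elements of $[n]$.
A vector $x\in\R^n$ is \emph{regular} if it has no zero coordinate.
A regular vector describes a coloring: ball $i$ is red if $x_i>0$ and blue if $x_i<0$.
For $A\subseteq[n]$ and any $x\in\R^n$, the \emph{surplus} of $A$ is $s_A(x)=\sum_{i\in A}\sgn x_i$, and we write $s(x)=s_{[n]}(x)$.

An \emph{equation for} the query $Q$ is an equation $\sum_{i\in Q}a_ix_i=0$ with all $a_i>0$.
If a vector satisfies it and is not zero on the whole of $Q$, then it has both a positive and a negative coordinate in $Q$.

A \emph{position} consists of a set of \emph{revealed} balls, each with a nonzero real value, and a finite system of equations for queries.
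The other balls are \emph{hidden}.
Every equation must contain a hidden ball, and the coefficients of the whole system must be algebraically independent over $\mathbb{Q}$.
Let $L$ be the affine space of those solutions $x\in\R^n$ that take the prescribed values at the revealed balls.
We require that $L\ne\emptyset$ and that

\begin{itemize}
\item[(S)] the coordinates $x_i$ of the hidden balls, as affine functions on $L$, are non-constant, and no two of them are proportional.
\end{itemize}

The \emph{dimension} of the position is $\dim L$, and its \emph{colorings} are those described by the regular points of $L$.
We denote by $U$ the direction space of $L$, and by $D$ the surplus of the revealed balls.
The position \emph{fits} the answers given so far if, for every query asked, either the answer follows from the colors of the revealed balls, or the answer was NO and the position contains an equation for the query.
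In this case all of its colorings are consistent with the answers.

By (S), the sets $H_i=\{x\in L: x_i=0\}$ of the hidden balls are distinct hyperplanes of $L$.
So any two regular points can be joined by a path that crosses these hyperplanes one at a time, and the same is true inside an open half-space.
In particular, on regular points $s_A$ takes every value of the right parity between its minimum and its maximum.
We will refer to this as \emph{continuity}.
If $u\in U$ is nonzero at every hidden ball, $p\in L$ and $t$ is large, then $p+tu$ is regular and has surplus $D+s(u)$.

For a set $S$ of hidden balls let $U_S=\{u\in U: u_i=0\text{ for all }i\in S\}$.
The \emph{flat} generated by $S$ is the set $\Pi$ of those hidden balls at which every vector of $U_S$ vanishes.
Its \emph{rank} is the codimension of $U_S=U_\Pi$ in $U$.
This is also the dimension of the projection $L_\Pi$ of $L$ to the coordinates in $\Pi$.

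The flats of rank one are called \emph{blocks}.
They partition the hidden balls according to the direction of $H_i$, and every flat is a union of blocks.
For a block $T$ we call $L_T$ the \emph{line} of $T$.
As we move along it, the balls of $T$ change color one by one, each exactly once.
The values taken by $s_T$ at regular points are the \emph{levels} of $T$.
The first and the last level are negatives of each other, and their absolute value is the \emph{weight} of $T$.
A block of weight zero is \emph{balanced}.
Note that even a balanced block has a nonzero level.
This is why, unlike a balanced component in the case $k=2$, it may still influence the outcome.

An equation is \emph{inner} for a flat $\Pi$ if all of its hidden balls are in $\Pi$, and \emph{outer} otherwise.

\begin{lemma}\label{flat}
For any values of the variables in a flat $\Pi$, the outer equations can be solved for the other hidden variables.
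Consequently, $L_\Pi$ is the solution set of the inner equations.
\end{lemma}

\begin{proof}
For a family $F$ of outer equations let $N(F)$ be the set of hidden balls outside $\Pi$ that occur in them.
By algebraic independence, a square submatrix of the system is nonsingular if its nonzero entries contain a perfect matching.
So by Hall's theorem it is enough to show that $|N(F)|\ge|F|$ for every $F$.

Let $F$ be a minimal counterexample.
Then $N(F)\neq\emptyset$, and after deleting one equation the rest of $F$ has a perfect matching to $N(F)$.
These equations force every $u\in U_\Pi$ to vanish on $N(F)$.
Hence $N(F)\subseteq\Pi$, a contradiction.
\end{proof}

The adversary will change the position in two ways. The first is \emph{revealing}.

\begin{lemma}\label{reveal}
Let $\Pi$ be a flat of rank $r$, and let $T\subseteq \Pi$ be empty, a single ball, or a block.
Reveal the balls of $\Pi\setminus T$ with values $y\in\R^{\Pi\setminus T}$.
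Keep the outer equations and the equations whose hidden balls are all in $T$, and discard the others.
If $y$ avoids finitely many hyperplanes, none of which contains the projection of $L$, then we obtain a position with the following properties.

\textbf{(i)} Its dimension is $\dim L-r$ if $T=\emptyset$, and $\dim L-r+1$ otherwise.
Its direction space contains $U_\Pi$, with equality if $T=\emptyset$.

\textbf{(ii)} Every old block disjoint from $\Pi$, and $T$ if it is a block, keeps its line, and hence lies in one new block.

\textbf{(iii)} If all old blocks are balanced, then $y$ can be chosen with any prescribed signs so that every level of an old block disjoint from $\Pi$ is a level of the new block containing it.
\end{lemma}

\begin{proof}
Let $\tilde L\supseteq L$ be the solution set of the kept equations when the balls of $\Pi\setminus T$ are still regarded as variables.
The new space is the fiber of $\tilde L$ over $y$.
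If $T\ne\emptyset$, then the kept equations inside $T$ define a line on which no coordinate is constant.
For a block this follows from Lemma~\ref{flat}, and for a single ball there is no such equation by (S).
By Lemma~\ref{flat} every point of this line, together with any $y$, extends to a solution of the outer equations, and the extensions form a translate of $U_\Pi$.
If $T=\emptyset$, the same holds for $y$ alone.
This proves \textbf{(i)}.
It also shows that no hidden coordinate is constant on the fibers, since those outside $\Pi$ do not vanish on $U_\Pi$.

The fibers are parallel.
For two balls $j,l$ that remain hidden there is at most one $\alpha$ such that $x_j-\alpha x_l$ is constant on the fibers.
If there is one, then on $\tilde L$ we have $x_j-\alpha x_l=\gamma_{jl}(y)$ for an affine function $\gamma_{jl}$.
By (S), this function is not identically zero on the projection of $L$.
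So (S) remains true whenever all $y_i$ and all $\gamma_{jl}(y)$ are nonzero.

The inner equations of the blocks in \textbf{(ii)} are kept.
Thus the new projection to such a block is contained in its old line, and it is not a single point.

To prove \textbf{(iii)}, let $j$ and $l$ be in different old blocks but in the same new block.
Then $x_j-\alpha x_l$ is not constant on $L$, so $\gamma_{jl}$ is not constant.
Take for $y$ a large multiple of a generic vector with the prescribed signs.
Then all these numbers $|\gamma_{jl}(y)|$ are as large as we wish, while the ratios $\alpha$ and the lines of the old blocks do not depend on $y$.
Hence along the line of a new block its old blocks change their colors during disjoint intervals.
While one of them runs through its levels, the others have surplus zero.
\end{proof}

If $T=\emptyset$ and the signs of $y$ are those of a regular point $p\in L$, then every discarded equation contains revealed balls of both colors.
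So in this case a fitting position remains fitting.
If moreover $y$ is the projection of $p$, then the new space is $p+U_\Pi$.

The second way to change the position is \emph{cutting}.

\begin{lemma}\label{cut}
Let $Q$ be a query such that the functions $x_i$, $i\in Q$, span a space of dimension at least three on $L$.
Then we can add an equation for $Q$ and obtain a position of dimension $\dim L-1$, in which every old block keeps its line.
Two old blocks lie in the same new block only if the flat generated by the hidden balls of $Q$ has rank two and contains both of them.
\end{lemma}

\begin{proof}
Consider the finitely many spaces of affine functions on $L$ of the forms $\spn(1,x_j)$, $\spn(x_j,x_l)$ and $\spn(1,x_j,x_l)$, where $j,l$ are hidden.
Choose positive coefficients, algebraically independent together with the old ones, so that $h=\sum_{i\in Q}a_ix_i$ lies in such a space only if all $x_i$ with $i\in Q$ do.
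Almost every choice has these properties.

The function $h$ lies in no space of the first two forms.
So $h=0$ defines a hyperplane of $L$, and (S) holds on it.
In particular, the old blocks keep their lines.
If $j$ and $l$ are in different old blocks but in the same new block, then $h\in\spn(1,x_j,x_l)$.
This space then coincides with the span of the $x_i$, $i\in Q$, which gives the last claim.
\end{proof}

\subsection{Distance from a balanced position}

Call a linear subspace $W\subseteq U$ \emph{balanced} if $s(u)=0$ for every $u\in W$.
Group the coordinates that do not vanish on $W$ into \emph{classes} of proportional linear functions.
Each class has a weight, just like a block, and $s$ jumps by twice this weight when the zero set of the class is crossed.
Therefore $W$ is balanced if and only if all classes have weight zero.
It is also enough to check $s(u)=0$ for those $u\in W$ that are nonzero on every class.
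In particular, $U$ is balanced if and only if all blocks are.

Let $\kappa$ be the least size of a set $S$ of hidden balls such that $U_S$ is balanced.
If there are no equations and no revealed balls, then $\kappa=n$.

\begin{lemma}\label{kappa}
\textbf{(i)} There is a vector $u\in U$, nonzero at every hidden ball, with $s(u)\ge\kappa$.

\textbf{(ii)} Let $i$ be hidden. If $s_{[n]\setminus\{i\}}$ is constant on the points of $H_i$ that have no other zero coordinate, then $\kappa\le 1$.

\textbf{(iii)} Applying Lemma~\ref{reveal} to a flat of rank $r$ decreases $\kappa$ by at most $r$, and does not increase it if $T=\emptyset$.
Cutting decreases $\kappa$ by at most two.
\end{lemma}

\begin{proof}
For \textbf{(i)} we prove the following by induction on $j$.
If no subspace obtained from $W\subseteq U$ by setting fewer than $j$ coordinates to zero is balanced, then some $u\in W$, nonzero on every class of $W$, has $s(u)\ge j$.
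For $j=0$ take a generic vector or its negative.
For $j\ge 1$ there is a class $C$ of nonzero weight.
Apply the induction hypothesis to the subspace of $W$ on which $C$ vanishes, and add to the resulting vector a small vector $v\in W$ with $s_C(v)>0$.

For \textbf{(ii)} take generic $p\in H_i$ and $u\in U_{\{i\}}$.
For large $t$ the surpluses at $p+tu$ and $p-tu$ differ by $2s(u)$.
Hence $s(u)=0$, and $U_{\{i\}}$ is balanced.

For \textbf{(iii)} let $U'$ be the new direction space and suppose that $U'_S$ is balanced.
In the case of revealing, add to $S$ some $r$ balls that generate $\Pi$.
For the resulting set $S^+$ we have $U_{S^+}\subseteq U'_S$ by Lemma~\ref{reveal}~\textbf{(i)}, so $U_{S^+}$ is balanced.
If $T=\emptyset$, then $U'_{R\setminus\Pi}\subseteq U_R$ for every $R$, so $\kappa$ does not increase.

In the case of cutting, $U'_S$ is the kernel of the new equation in $U_S$.
If $U_S$ is not balanced, take a ball $j$ from a class of nonzero weight.
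On $U'_S$ this class must vanish or become proportional to another class.
In the first case $U_{S\cup\{j\}}\subseteq U'_S$.
In the second case $U_{S\cup\{j,l\}}\subseteq U'_S$, where $l$ is a ball of the other class.
\end{proof}

\section{The adversary}\label{sec:adv}

The adversary always holds a position that fits his answers, starting with $L=\R^n$.
Call a position \emph{decided} if all of its colorings have surplus zero, or some ball is a majority ball in all of them.
The questioner can stop only if the position is decided.
After $q$ queries we define the \emph{loss} of the adversary as $n-q-\dim L$.
We will show that he can keep the loss bounded, and keep the position undecided for as long as there is a hidden ball.
This suffices, since $\dim L=0$ when no ball is hidden.
We may assume that $n\ge 8$.

The first lemma shows that any query can be answered without loss while $D$ changes only a little, in a direction of our choice.
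This is the only place where we use that queries have size at least three.

\begin{lemma}\label{step}
Let $|Q|\ge 3$, let $\Pi$ be the flat generated by the hidden balls of $Q$, and let $\varepsilon\in\{1,-1\}$.
The adversary can answer $Q$ and pass to a fitting position of dimension at least $\dim L-1$ in one of three ways: he leaves the position unchanged, or he cuts, or $\Pi$ has rank at most two and he reveals a set $\Pi\setminus T$ as in Lemma~\ref{reveal}.
In the last case only the signs of the revealed values are prescribed, and their surplus $\delta$ satisfies $0\le\varepsilon\delta\le 3$.

If all blocks are balanced, then he can also ensure that $\delta=0$ and that $T$ is empty or a block.
\end{lemma}

\begin{proof}
By symmetry let $\varepsilon=1$.
If $Q$ has no hidden ball, then the answer is forced.
Otherwise let $V$ be the span of the functions $x_i$, $i\in Q$.

\smallskip
\textbf{Case 1.} $\dim V\ge 3$. The adversary answers NO and cuts.

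\smallskip
\textbf{Case 2.} $\dim V\le 2$ and $V$ contains the constant functions.
Then $\Pi$ is a block.
Its levels go from some number to its negative in steps of two, so $0$ or $1$ is a level, and $0$ is a level if $\Pi$ is balanced.
The adversary reveals the whole block at this level and answers accordingly.

\smallskip
\textbf{Case 3.} $\dim V\le 2$ and $V$ contains no nonzero constant.
Then every ball of $Q$ is hidden.
By (S) we have $\dim V=2$, the balls of $Q$ lie in different blocks, and $\Pi$ has rank two.
We will reveal $\Pi\setminus T$ for a nonempty $T$, so the dimension drops by one.
We distinguish two subcases.

First suppose that all blocks are balanced or that $s_\Pi\le 2$ at every regular point.
Any three balls $a,b,c\in Q$ satisfy a relation $\alpha x_a+\beta x_b+\gamma x_c=0$ with nonzero coefficients, and we can name them so that $\beta\gamma>0$.
Let $T$ be the block of $a$.
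Take $d\in U_T$ that is nonzero at every ball of $\Pi\setminus T$, and replace it by $-d$ if necessary so that $\delta=s_\Pi(d)\ge 0$.
The adversary colors $\Pi\setminus T$ according to the signs of $d$.
Then $b$ and $c$ get different colors, so he answers NO.
Each discarded equation contains a ball of $\Pi\setminus T$.
It is satisfied by $d$, and $d$ vanishes at its balls outside $\Pi\setminus T$.
So it contains newly revealed balls of both colors, and the new position fits.

If all blocks are balanced, then $\delta=0$.
Otherwise take a regular point $p$ with $s_T(p)\ge0$.
For large $t$ we get $\delta\le \delta+s_T(p)=s_\Pi(p+td)\le 2$.

In the remaining subcase there is a regular point with $s_\Pi\ge 3$.
There is also one with $s_\Pi\le 0$, far away in a generic direction or in the opposite one.
Go from the latter to the former in the plane $L_\Pi$, changing the color of one ball at a time.
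After the last moment with $s_\Pi\le 0$, the next two steps both turn a blue ball red.
They take $s_\Pi$ through the values $-1,1,3$ or $0,2,4$.

These two steps cannot both change the answer to $Q$.
Indeed, if the first one makes $Q$ monochromatic, then $Q$ is red and the second one does not affect it.
Otherwise $Q$ would go from all blue to all red in two steps, while $|Q|\ge 3$.

Choose one of the two steps that does not change the answer, and let $j$ be the ball recolored in it.
The adversary takes $T=\{j\}$ and reveals $\Pi\setminus\{j\}$ with the colors that these balls have during this step.
Then $0\le\delta\le 3$.
The answer to $Q$ does not depend on the color of $j$, so it follows from the revealed colors.
Each discarded equation holds at the crossing point, where $x_j$ is the only zero coordinate in $\Pi$.
So it contains revealed balls of both colors, and the new position fits.
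\end{proof}

We call a move given by Lemma~\ref{step} a \emph{standard step}.
It does not increase the loss.
The first part of the strategy is the same for both parities of $n$.

\begin{lemma}\label{first}
The adversary can keep the position undecided until he reaches, with loss at most $2$, a position with $|D|\le 1$ and $2\le\kappa\le 5$.
\end{lemma}

\begin{proof}
While $\kappa\ge 6$ he makes standard steps, with $\varepsilon=1$ if $D\le 0$ and with $\varepsilon=-1$ otherwise.
Thus $-2\le D\le 3$ throughout.

Let us check that these positions are undecided.
By Lemma~\ref{kappa}~\textbf{(i)}, applied to $u$ and $-u$, there are colorings with positive and with negative surplus.
So the questioner can neither claim a tie nor name a revealed ball.
Suppose that a hidden ball $i$ is always a majority ball.
At a point of $H_i$ with no other zero coordinate, ball $i$ decides the majority on both sides, so the other balls have surplus zero.
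Then $\kappa\le 1$ by Lemma~\ref{kappa}~\textbf{(ii)}, a contradiction.

By Lemma~\ref{kappa}~\textbf{(iii)}, the first time $\kappa$ drops below $6$ it is $4$ or $5$.
Now the adversary corrects $D$ without waiting for a query.
As long as $\kappa\geq 1$ there is a block of nonzero weight, and its levels include $\pm1$ or $\pm2$.
If $|D|\ge 2$, he reveals such a block at a level that moves $D$ towards zero by one or two.
After at most two such moves $|D|\le1$.
Each of them increases the loss by one, decreases $\kappa$ by at most one, and does not increase $\kappa$.
\end{proof}

In the position given by Lemma~\ref{first}, fix a flat $\Phi$ of rank at most $5$ such that $U_\Phi$ is balanced.
The adversary immediately reveals the whole of $\Phi$.
After this the loss is at most $7$ and all blocks are balanced.
It remains to choose the values on $\Phi$ and to finish the game.
If $\Phi$ contains every hidden ball, then any regular point will do and we are done, so assume that it does not.

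For a regular point $x\in L$ let
\[
B(x)=D+s_\Phi(x)\qquad\text{and}\qquad G(x)=s(x)-B(x).
\]
So $B$ is the revealed surplus after $\Phi$ is revealed, and $G$ is the surplus of the balls that remain hidden.
The number of these balls is even because $U_\Phi$ is balanced.
Hence $B$ has the same parity as $n$.

We will use the following facts about the rest of the game.

\begin{observation}\label{bal}
Suppose that all blocks are balanced.

\textbf{(i)} There are two colorings of surplus $D$ that differ at every hidden ball.

\textbf{(ii)} If $v$ is a level of a block $T$, then there is a coloring in which $T$ has surplus $v$ and every other block has surplus zero.

\textbf{(iii)} After cutting, or after an application of Lemma~\ref{reveal} in which $T$ is empty or a block, all blocks are balanced again.
Every level of a new block is a sum of levels of old blocks.
\end{observation}

\begin{proof}
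For \textbf{(i)} take the points $p\pm tu$ with a generic $u\in U$ and large $t$.
For \textbf{(ii)} take $p+tu$, where $p$ is a regular point with $s_T(p)=v$ and $u\in U_T$ is generic.
Finally, in \textbf{(iii)} every new block is a union of old blocks that have kept their lines.
\end{proof}

\begin{proposition}\label{even}
If $n$ is even, then at least $n-7$ queries are needed.
\end{proposition}

\begin{proof}
Far away in two opposite generic directions $\pm u$, the function $B$ takes the values $D\pm s_\Phi(u)$.
These are even and $|D|\le 1$, so one of them is at least $0$ and one is at most $0$.
By continuity $B=0$ at some regular point.
The adversary reveals $\Phi$ with the colors of this point.

From now on he makes standard steps with $\delta=0$, so $D=0$ and all blocks remain balanced.
As long as there is a hidden ball, some block has a nonzero level.
By Observation~\ref{bal} there is then a coloring with a majority and one without, so the position is undecided.
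\end{proof}

For odd $n$ a small revealed surplus is not enough.
For example, suppose that $D=1$ and the hidden balls form pairs, each of which is known to contain a red ball.
Then all blocks are balanced, and yet red is certainly the majority color.
So we need a block with a level whose sign is opposite to that of $D$.
The next lemma provides one.

\begin{lemma}\label{good}
If $n$ is odd, then there is a regular point $x\in L$ such that $|B(x)|=1$ and $B(x)G(x)<0$.
\end{lemma}

\begin{proof}
First suppose that $B$ has constant sign, say positive.
By Lemma~\ref{kappa}~\textbf{(i)} there is a vector $u\in U$, nonzero at every hidden ball, with $s(u)<0$.
Far away in the directions $\pm u$ we have $B=D\pm s_\Phi(u)\ge 1$.
As $D\le 1$, this forces $D=1$ and $s_\Phi(u)=0$.
So far away in the direction $u$ we have $B=1$ and $G=s(u)<0$.

Now suppose that $B$ takes both signs, and hence, by continuity, both values $1$ and $-1$.
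Assume for a contradiction that at regular points
\begin{equation}\label{same}
B=1\ \text{ implies }\ G\ge 0,\qquad\text{and}\qquad B=-1\ \text{ implies }\ G\le 0.
\end{equation}
Let $J$ be the set of hidden balls outside $\Phi$, and fix $u\in U_\Phi$ that is nonzero at every ball of $J$.
Since $\sum_{j\in J}\sgn u_j=0$, for a regular point $x$ we have
\[
\int_{-\infty}^{\infty}G(x+tu)\,dt
=\sum_{j\in J}\int_{-\infty}^{\infty}\bigl(\sgn(x_j+tu_j)-\sgn(tu_j)\bigr)\,dt
=\sum_{j\in J}\frac{2x_j}{|u_j|}.
\]
Denote the right-hand side by $I(x)$. It is an affine function on $L$.

The function $B$ is constant along the line $x+tu$.
So by \eqref{same} we have $I\ge 0$ where $B=1$, and $I\le0$ where $B=-1$.
For generic $x$ this line crosses the hyperplanes $H_j$, $j\in J$, one at a time, so $G$ is nonzero on an interval of it.
Thus $I(x)>0$ for generic $x$ with $B(x)=1$, and $I$ is not identically zero.

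Suppose that $B$ changes sign when some $H_i$ is crossed at a point with no other zero coordinate.
Then $I$ vanishes on a neighborhood of this point in $H_i$, and hence on all of $H_i$.
A nonzero affine function vanishes on at most one hyperplane.
So all sign changes of $B$ occur on the same hyperplane $H_i$, where $i\in\Phi$.
By continuity, $B$ is positive on one side of $H_i$ and negative on the other.

Consider any point of $H_i$ with no other zero coordinate.
On its two sides $B$ takes the values $1$ and $-1$, while $G$ takes the same value.
This value is $0$ by \eqref{same}.
Thus the balls other than $i$ have surplus zero at every such point.
Lemma~\ref{kappa}~\textbf{(ii)} gives $\kappa\le 1$, contradicting Lemma~\ref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{even} we may assume that $n$ is odd.
The adversary reveals $\Phi$ with the values of a point $x$ given by Lemma~\ref{good}, slightly perturbed within $L$ so that Lemma~\ref{reveal} applies.
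The new space contains $x$, so some block has a level of the same sign as $G(x)$.
Call a block \emph{positive} if it has a positive level.
By the symmetry of the colors we may assume that the position is of the first of the following two types.

\begin{itemize}
\item[(A)] All blocks are balanced, $D=-1$, and some block is positive.
\item[(B)] All blocks are balanced, $D=1$, and no block is positive.
\end{itemize}

A position of either type is undecided if it has a hidden ball.
Indeed, it has a block with a level of absolute value at least two and of sign opposite to $D$.
By Observation~\ref{bal} there are colorings with positive and with negative surplus, so no revealed ball can be named.
No hidden ball can be named either, by Observation~\ref{bal}~\textbf{(i)}.

Let $Q$ be asked in a position of type (A), and let $\Pi$ be the flat generated by its hidden balls.
Suppose first that $\Pi$ has rank at least three, or that some positive block is disjoint from $\Pi$.
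Then the adversary makes a standard step with $\delta=0$, and a positive block survives.
If he cuts, this follows from Lemma~\ref{cut}.
If he reveals, he chooses the values according to Lemma~\ref{reveal}~\textbf{(iii)}.
So the position remains of type (A).

Suppose now that $\Pi$ has rank at most two and contains all positive blocks.
By Observation~\ref{bal}, the function $s_\Pi$ takes the value $0$ and a value at least $2$.
By continuity it takes the value $2$.
The adversary reveals the whole of $\Pi$ with surplus $2$ and answers accordingly.
This increases the loss by at most one, and by Observation~\ref{bal}~\textbf{(iii)} the new position is of type (B).

In a position of type (B) he makes standard steps with $\delta=0$, and these preserve the type by Observation~\ref{bal}~\textbf{(iii)}.
Hence the loss never exceeds $8$, and the questioner cannot stop before every ball is revealed.
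This takes at least $n-8$ queries.
The statement about $q_k(n)$ follows from the upper bound in \eqref{gv}.
\end{proof}

\subsection{Conjunctions of literals}

Here a query is a set $Q$ together with signs $\sigma_i\in\{1,-1\}$, $i\in Q$.
The answer is YES if $\sigma_ix_i>0$ for every $i\in Q$.
The size of $Q$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{conj}]
Add an auxiliary ball $0$, which is revealed from the start with value $1$ and is not counted in any surplus.
We record the answer NO by an equation
\[
a_0x_0+\sum_{i\in Q}a_i\sigma_ix_i=0
\]
with positive $a_0$ and $a_i$, and we treat it as an equation on $Q\cup\{0\}$.
Every regular solution has $\sigma_ix_i<0$ for some $i\in Q$, so it is consistent with this answer.

The proofs of the lemmas in Section~\ref{sec:pos} do not use the signs of the coefficients or the sizes of the queries.
The span of the functions $x_i$, $i\in Q\cup\{0\}$, always contains the constants, so only Cases 1 and 2 of Lemma~\ref{step} can occur.
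Thus the adversary reveals only whole flats, always with the signs of a regular point.
The answers that belong to the discarded equations then follow from the revealed colors, and the position keeps fitting.

The rest of the strategy is unchanged.
For odd $n$ we showed that, as long as a ball is hidden, there are colorings with positive and with negative surplus.
So the value of the majority function is not determined before $n-8$ queries have been asked.
\end{proof}

\section{Questions}

We finish with some problems that our method does not settle.

\begin{itemize}
\item The number $\limsup_{n\to\infty}(q_k(n)-n)$ lies between $-7$ and $m(k)-k$. Does it tend to infinity with $k$?

\item What are the best constants in Theorem~\ref{main}? Is the depth in Theorem~\ref{conj} exactly $n-1$ for every odd $n\ge 3$?

\item Suppose that queries of all sizes, including two, are allowed. Are $n-O(\log n)$ queries needed?
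The formula of Saks and Werman does not survive, as five balls can be handled with two queries.
Compare two balls, and then ask the other three together if the answer was YES, or two of them if it was NO.
\end{itemize}

\end{document}
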